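\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bq}{\mathbf q}
\newcommand{\bz}{\boldsymbol\zeta}
\newcommand{\ubar}{\overline{\mathbf u}}
\newcommand{\PP}{\mathbb P}
\newcommand{\delE}{\delta\mathscr E}
\newcommand{\Dis}{\mathscr D}
\newcommand{\Sp}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
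\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Swarming with pressure: unconditional flocking]{Swarming with pressure: unconditional flocking for heavy-tailed kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long-time behavior of $p$-alignment hydrodynamics with an entropic pressure, for which no closure is prescribed. For non-negative pressure tensors, and communication kernels comparable to a decreasing profile $k$, we prove that unconditional flocking holds if and only if $\int^\infty k=\infty$. The result covers all dimensions, all $p\geq1$, weak solutions, and both bounded and singular kernels. It requires no lower bound on the density and no regularity of its support. For tails $k(r)\approx r^{-\beta}$, $\beta\leq1$, we also determine when flocking comes with a rate. If $\beta\leq2(p-1)$, the energy fluctuations decay at the rates of the pressure-less dynamics. If $\beta>2(p-1)$, they can decay arbitrarily slowly, even for strong solutions with fixed initial data.
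\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction --- flocking without closure}\label{sec:intro}

A crowd governed by the Cucker-Smale model \cite{CS2007} aligns from every initial state, provided its communication kernel has a non-integrable tail \cite{HT2008,HL2009}. The same is true of nonlinear $p$-alignment \cite{HHK2010} and of its pressure-less hydrodynamics; see \cite{BT2024} for the optimal rates and \cite{CCT2026} for general heavy tails. The proofs rest on a maximum principle for the velocity, which is lost once there is pressure. For closed pressure laws, flocking has been studied mainly on periodic domains or near constant states, e.g., \cite{Cho2019,BTX2024,ACC2026}.

Tadmor \cite{Tad2023} introduced the class of \emph{entropic pressures}, which are only required to dissipate energy. He proved flocking for this class in \cite[Theorems 6.4, 6.5, 6.8]{Tad2023} under three further assumptions. The kernel has a singular head $r^{-(d+2sp)}$ with $\frac d{2p}<s<1$, which forces $d<2p$; the density stays bounded away from zero on its support; and this support is regular. The argument was extended to several species in \cite{LT2023}. The later work \cite{Tad2025} relies on a thickness condition on the crowd.

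We show that for non-negative pressure tensors, and kernels comparable to a decreasing profile $k$, all of these assumptions can be dropped. Our main result, theorem \ref{thm:main}, states that in every dimension and for every $p\geq1$,
\[
\text{all solutions flock}\qquad\Longleftrightarrow\qquad\int_1^\infty k(r)\dd r=\infty .
\]
This is the same condition as in the absence of pressure. The proof combines a dispersion bound of Hardy type, derived in section \ref{sec:dispersion}, with a family of virial identities, derived in section \ref{sec:flocking}. In section \ref{sec:rates} we turn to decay rates. For $k(r)\approx r^{-\beta}$ the outcome is
\[
\left\{\begin{array}{ll}
\beta\leq\min\{1,2(p-1)\}: & \text{flocking at the pressure-less rates (theorem \ref{thm:rates})},\\[2pt]
2(p-1)<\beta\leq1: & \text{flocking, with no rate in general (theorems \ref{thm:main}, \ref{thm:slow})},\\[2pt]
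\beta>1: & \text{no unconditional flocking (theorem \ref{thm:main})}.
\end{array}\right.
\]
In section \ref{sec:vacuum} we return to the non-vacuous setting of \cite{Tad2023} and obtain a uniform bound on the diameter in the cases left open there. The construction of slowly flocking solutions is carried out in appendix \ref{sec:slow}.

\subsection{Hydrodynamic $p$-alignment with entropic pressure}
Fix $p\geq1$ and set $G(\mathbf z):=|\mathbf z|^{2p-2}\mathbf z$. We consider\footnote{As in \cite{Tad2023}, a prime denotes evaluation at $\bx'$. Integrals against $\rho$ and $\rho\rho'$ are taken over $\R^d$ and $\R^d\times\R^d$. Terms with a factor $\bu-\bu'$ or $\bx-\bx'$ are set to zero on the diagonal. References to \cite{Tad2023} follow the numbering of the arXiv version.}
\begin{equation}\label{eq:hydro}
\left\{\begin{aligned}
&\partial_t\rho+\nabla\cdot(\rho\bu)=0,\\
&\partial_t(\rho\bu)+\nabla\cdot(\rho\bu\otimes\bu+\PP)=\int\phi(\bx,\bx')G(\bu'-\bu)\rho\rho'\dd\bx',
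\end{aligned}\right.\qquad t\geq0,\ \bx\in\R^d .
\end{equation}
The kernel $\phi\geq0$ is symmetric and may depend on time. The pressure $\PP$ is \emph{entropic}, \cite[Definition 2.2]{Tad2023}, if $\rho e:=\frac12\trace\PP\geq0$ and, for some $C^1$ flux $\bq$,
\begin{equation}\label{eq:entropic}
\partial_t(\rho e)+\nabla\cdot(\rho e\bu+\bq)+\trace(\PP\nabla\bu)\leq-\frac12\int\phi\big((2e)^p+(2e')^p\big)\rho\rho'\dd\bx'.
\end{equation}
A \emph{strong entropic solution} satisfies \eqref{eq:hydro},\eqref{eq:entropic} pointwise on a compact support $\Sp(t)$. The boundary of $\Sp(t)$ moves with the fluid, and $\PP\mathbf n=0$, $\bq\cdot\mathbf n=0$ there. Such a solution conserves its mass, which we normalize to one, and its mean velocity $\ubar=\int\bu\rho$. Its \emph{energy fluctuations}
\begin{equation}\label{eq:delE}
\delE(t):=\frac12\int|\bu-\ubar|^2\rho+U(t),\qquad U(t)=\int e\rho,
\end{equation}
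satisfy $\ddt\delE\leq-\Dis-\Dis_e$, see \cite[\S3--4]{Tad2023}, where
\[
\Dis(t):=\frac12\iint\phi\,|\bu-\bu'|^{2p}\rho\rho',\qquad\Dis_e(t):=\iint\phi\,(2e)^p\rho\rho'.
\]

\subsection{Dissipative solutions}
Our arguments use only the weak form of \eqref{eq:hydro} and the global energy inequality. We therefore work in a larger class.

\begin{definition}[{\bf Dissipative and entropic solutions}]\label{def:sol}
A dissipative solution consists of a narrowly continuous curve of probability measures $\rho(t)$ with $\int|\bx|^{2p}\rho_0<\infty$, a Borel field $\bu$ with constant mean $\ubar$, matrix-valued measures $\PP(t)$ whose total variation $\|\PP(t)\|$ is locally integrable in time, and an internal energy $U(t)\geq0$ with $\delE(0)<\infty$. For all $0\leq t_1\leq t_2$ and all $C^1$ test functions $\xi,\bz$ with compact support, we require
\begin{align}
\Big[\int\xi\rho\Big]_{t_1}^{t_2}&=\int_{t_1}^{t_2}\!\!\int(\partial_t\xi+\bu\cdot\nabla\xi)\rho\dd t,\label{eq:wmass}\\
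\Big[\int\bz\cdot\bu\rho\Big]_{t_1}^{t_2}&=\int_{t_1}^{t_2}\Big\{\int(\partial_t\bz+\bu\cdot\nabla\bz)\cdot\bu\rho+\int\nabla\bz:\PP\notag\\
&\hspace{3cm}-\frac12\iint\phi\,G(\bu-\bu')\cdot(\bz-\bz')\rho\rho'\Big\}\dd t,\label{eq:wmom}\\
\delE(t_2)&+\int_{t_1}^{t_2}\Dis\dd t\leq\delE(t_1).\label{eq:energy}
\end{align}
The solution is entropic if, in addition, $\trace\PP=2\rho e\geq0$, $U=\int e\rho$, and \eqref{eq:energy} holds with $\Dis+\Dis_e$ in place of $\Dis$.
\end{definition}

As in \cite{Tad2023}, we take a global solution as given and study its behavior.

\section{Swarming}\label{sec:swarming}
Following \cite{Tad2023}, we say that a solution \emph{flocks} if $\delE(t)\to0$. This expresses both the alignment of $\bu$ and the decay of the internal energy. We pass to the frame of the center of mass, so that
\[
\ubar=0,\qquad\int\bx\rho(t)=0 .
\]

\noindent{\bf Particle paths}. We use the superposition principle \cite[Theorem 8.2.1]{AGS2008}. If $\rho$ is a narrowly continuous solution of \eqref{eq:wmass} with $\int_0^T\!\int|\bu|^2\rho\dd t<\infty$, then there is a random absolutely continuous path $X(t)$, $0\leq t\leq T$, which solves $\dot X=\bu(t,X)$ for a.e.\ $t$ and has law $\rho(t)$ for every $t$. We let $X'$ denote an independent copy of $X$.

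\medskip\noindent{\bf The spread of the crowd}. The diameter $D(t)$ of $\Sp(t)$ is sensitive to arbitrarily small masses, which the pressure can accelerate at little cost in energy. We use instead the mean-square spread $\sigma(t):=\big(\iint|\bx-\bx'|^2\rho\rho'\big)^{1/2}$. Since $\iint|\bu-\bu'|^2\rho\rho'\leq4\delE$, Minkowski's inequality along the paths gives
\begin{equation}\label{eq:spread}
\sigma(t)\leq\sigma(0)+2\int_0^t\sqrt{\delE(s)}\dd s .
\end{equation}

\section{Enstrophy and dispersion bounds}\label{sec:dispersion}
In this section and the next we consider a dissipative solution, and make the following assumptions.
\begin{itemize}
\item[(K)] There are a non-increasing $k:(0,\infty)\to(0,\infty)$ and a constant $\Lambda$ such that
\[
k(|\bx-\bx'|)\leq\phi(\bx,\bx')\leq\Lambda k(|\bx-\bx'|)\quad\text{for }\bx\neq\bx'.
\]
Near the origin, $k(r)\leq\Lambda k(2r)$ for $r\leq\frac12$, and
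\[
\iint_{0<|\bx-\bx'|<1}\big|\Psi(|\bx-\bx'|)\big|^{2p}\rho_0\rho_0'<\infty,\qquad\Psi(r):=\int_1^rk^{\frac1{2p}}(s)\dd s .
\]
\item[(P)] There is $\kappa\in(0,1]$ such that $\kappa U(t)\leq\int\trace\PP(t)$ and $\kappa\|\PP(t)\|\leq U(t)$.
\end{itemize}
The two conditions near the origin in (K) are automatic for bounded $k$. They also hold for the singular heads $r^{-(d+2sp)}$, $0<s<1$, whenever $\rho_0$ is bounded. Assumption (P) holds with $\kappa=\frac12$ for every entropic solution whose pressure is symmetric and non-negative definite. This includes all scalar pressures, and all pressures that arise as the velocity covariance of a kinetic distribution.

\smallskip
We begin with the pointwise bound
\begin{equation}\label{eq:rk}
r\,k^{\frac1{2p}}(r)\leq C\big(1+|\Psi(r)|\big),\qquad r>0 .
\end{equation}
For $r\geq1$ it follows from $\Psi(r)\geq(r-1)k^{1/2p}(r)$, and for $\frac12\leq r\leq1$ it is clear. For $r\leq\frac12$ it follows from $|\Psi(r)|\geq\int_r^{2r}k^{1/2p}\geq r\big(k(r)/\Lambda\big)^{1/2p}$.

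Now fix $T$ and follow a pair of paths. Set $r(t):=|X-X'|$ and $f(t):=k^{1/2p}(r)|\dot X-\dot X'|$, with $f=0$ where $r=0$. The energy inequality \eqref{eq:energy} yields the enstrophy bound
\begin{equation}\label{eq:ens}
\mathbb E\int_0^Tf^{2p}\dd t\leq2\int_0^T\Dis\dd t\leq2\delE(0).
\end{equation}
Moreover,
\begin{equation}\label{eq:chain}
\Big|\int_{r(0)}^{r(t)}k^{\frac1{2p}}(s)\dd s\Big|\leq\int_0^tf\dd s .
\end{equation}
To see this, apply the chain rule with $\min\{k,j\}$ in place of $k$, use $\dot r=0$ a.e.\ on $\{r=0\}$, and let $j\to\infty$.

If $r(0)=0$ and $\Psi(0)=-\infty$, then \eqref{eq:ens},\eqref{eq:chain} force $r\equiv0$ almost surely, and we may discard these pairs. For the other pairs we combine \eqref{eq:rk} and \eqref{eq:chain} with Hardy's inequality, $\int_0^T\big(\frac1t\int_0^tf\big)^{2p}\dd t\leq\big(\frac{2p}{2p-1}\big)^{2p}\int_0^Tf^{2p}\dd t$, to find
\[
\int_0^Tk(r)\Big(\frac r{1+t}\Big)^{2p}\dd t\leq C\Big(1+|\Psi(r(0))|^{2p}+\int_0^Tf^{2p}\dd t\Big).
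\]
The expectation of the right side is bounded independently of $T$. This follows from \eqref{eq:ens}, from (K), and from $\Psi(r)\leq k^{1/2p}(1)\,r$ for $r\geq1$. Finally, we use $a^{2p-1}b\leq a^{2p}+b^{2p}$ and $\phi\leq\Lambda k$, and arrive at the following.

\begin{lemma}[{\bf Dispersion bound of Hardy type}]\label{lem:hardy}
Consider a dissipative solution satisfying {\rm(K)}, and set $\by:=\bx/(1+t)$. Then
\begin{equation}\label{eq:hardy}
\int_0^\infty\!\!\iint k(|\bx-\bx'|)\,|\by-\by'|^{2p}\rho\rho'\dd t<\infty,
\end{equation}
and
\begin{equation}\label{eq:B}
B(t):=\frac12\iint\phi\,|\bu-\bu'|^{2p-1}|\by-\by'|\,\rho\rho'\quad\text{belongs to }L^1(0,\infty).
\end{equation}
\end{lemma}

\section{Unconditional flocking with entropic pressure}\label{sec:flocking}
The bound \eqref{eq:hardy} prevents a fixed portion of the mass from spreading at a linear rate. It does not prevent the energy from passing to ever smaller and faster masses, which communicate less and less with the rest of the crowd. We exclude this by comparing $\bu$ with the velocity of free streaming, $\by$. Set
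\[
\bw:=\bu-\by,\qquad W(t):=\frac12\int|\bw|^2\rho+U(t).
\]
Note that $\int|\by|^2\rho$ is bounded in time, by \eqref{eq:spread}.

\subsection{Virial identities}
Let $\psi\in C^2(\R^d)$ have a bounded Hessian $H$, and define
\[
F_\psi(t):=\int\big(\psi(\by)+\nabla\psi(\by)\cdot\bw\big)\rho .
\]
The quadratic case is the pseudo-conformal functional of gas dynamics and kinetic theory \cite{Che1990,Per1996}. General functionals of this form are borrowed from the construction of the asymptotic velocity in scattering theory \cite{Gra1990,DG1997}.

We take $\xi=\psi(\by)-\by\cdot\nabla\psi(\by)$ in \eqref{eq:wmass} and $\bz=\nabla\psi(\by)$ in \eqref{eq:wmom}. To justify this choice, multiply $\xi$ and $\bz$ by a cutoff $\chi(\bx/R)$ and let $R\to\infty$. On bounded time intervals the truncated fields $\bz$ are uniformly Lipschitz in $\bx$. Hence all terms are dominated, thanks to the bounds on $\int(|\bx|^2+|\bu|^2)\rho$, on $\|\PP\|$ and on $B$.

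Since $(\partial_t+\bu\cdot\nabla)\by=\bw/(1+t)$, we have
\[
(\partial_t+\bu\cdot\nabla)\xi=-\frac{\by\cdot H\bw}{1+t},\qquad(\partial_t+\bu\cdot\nabla)\bz=\frac{H\bw}{1+t},\qquad\nabla\bz=\frac H{1+t}.
\]
Adding the two identities, we find that $F_\psi$ is locally absolutely continuous, with
\begin{equation}\label{eq:virial}
\ddt F_\psi=\frac1{1+t}\int H(\by):(\rho\,\bw\otimes\bw+\PP)-\frac12\iint\phi\,G(\bu-\bu')\cdot\big(\nabla\psi(\by)-\nabla\psi(\by')\big)\rho\rho'.
\end{equation}
In particular, (P) gives
\begin{equation}\label{eq:Fbound}
\Big|\ddt F_\psi\Big|\leq C\|H\|_\infty\,\Theta(t),\qquad\Theta(t):=\frac{W(t)}{1+t}+B(t).
\end{equation}

\noindent{\bf Decay of the internal energy}. For $\psi=\frac12|\by|^2$ we have $F_\psi=\frac12\int(|\bu|^2-|\bw|^2)\rho=\delE-W$. Here \eqref{eq:virial} involves only the trace of the pressure, and
\[
\ddt(\delE-W)\geq\frac{\kappa W}{1+t}-B .
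\]
Since $\delE-W\leq\delE(0)$ and $B\in L^1$, it follows that
\begin{equation}\label{eq:Theta}
\int_0^\infty\Theta(t)\dd t<\infty .
\end{equation}
By \eqref{eq:Fbound}, every $F_\psi$ therefore has a limit as $t\to\infty$. In particular $\delE-W$ has a limit. So does the monotone function $\delE$, and hence so does $W$. By \eqref{eq:Theta} this last limit is zero:
\begin{equation}\label{eq:Wzero}
W(t)\longrightarrow0 .
\end{equation}

\noindent{\bf No escape of energy}. Let $\chi$ be smooth, with $0\leq\chi\leq1$, $\chi=1$ on the unit ball and $\chi=0$ outside the ball of radius $2$. Take
\[
\psi_R(\by):=\tfrac12|\by|^2\big(1-\chi(\by/R)\big).
\]
These functions vanish for $|\by|\leq R$. Their Hessians are bounded, and $|\nabla\psi_R|\leq C|\by|$, \emph{uniformly in $R$}. By \eqref{eq:Fbound} and the Cauchy-Schwarz inequality, for $t\geq T$,
\[
\frac12\int_{|\by|\geq2R}|\by|^2\rho(t)\leq F_{\psi_R}(t)+C\sqrt{W(t)}\leq F_{\psi_R}(T)+C\int_T^\infty\Theta\dd s+C\sqrt{W(t)} .
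\]
For fixed $T$, dominated convergence gives $F_{\psi_R}(T)\to0$ as $R\to\infty$. We let first $t\to\infty$, then $R\to\infty$, and finally $T\to\infty$, to obtain
\begin{equation}\label{eq:UI}
\lim_{R\to\infty}\ \limsup_{t\to\infty}\int_{|\by|\geq R}|\by|^2\rho(t)=0 .
\end{equation}

\subsection{The asymptotic velocity}
Let $\mu_t$ be the law of $\by$ under $\rho(t)$. These measures have bounded second moments, so they are tight. For $\psi\in C_c^2$ we have $|F_\psi-\int\psi\dd\mu_t|\leq C\sqrt W\to0$, so $\int\psi\dd\mu_t$ converges. Thus $\mu_t$ converges narrowly to a probability measure $\mu$. By \eqref{eq:UI}, the first and second moments converge as well. Finally, \eqref{eq:Wzero} implies $\delE-\frac12\int|\by|^2\dd\mu_t\to0$. We have proved the following, with no condition on the tail of $k$.

\begin{proposition}[{\bf Asymptotic velocity}]\label{prop:asym}
Consider a dissipative solution satisfying {\rm(K)} and {\rm(P)}. Then $U(t)\to0$ and $\int|\bu-\by|^2\rho\to0$. The measures $\mu_t$ converge narrowly, together with their second moments, to a probability measure $\mu$ of mean zero, and
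\begin{equation}\label{eq:limE}
\lim_{t\to\infty}\delE(t)=\frac12\int|\by|^2\dd\mu .
\end{equation}
\end{proposition}

For polytropic fluids without alignment, the existence of a limiting profile of the rescaled density is due to Carles, Carrapatoso and Hillairet \cite{CCH2022}.

\subsection{Heavy-tailed kernels}
We can now prove our main result.

\begin{theorem}[{\bf Unconditional flocking}]\label{thm:main}
Let $d\geq1$ and $p\geq1$. Consider a dissipative solution of \eqref{eq:hydro} satisfying {\rm(K)} and {\rm(P)}; for example, an entropic solution with a symmetric pressure $\PP\geq0$ and a kernel satisfying {\rm(K)}. If
\begin{equation}\label{eq:heavy}
\int_1^\infty k(r)\dd r=\infty,
\end{equation}
then
\[
\delE(t)\longrightarrow0\qquad\text{and}\qquad\frac{\sigma(t)}t\longrightarrow0\qquad\text{as }t\to\infty .
\]
Conversely, if \eqref{eq:heavy} fails, there is an entropic solution with $\phi=k(|\bx-\bx'|)$ and $\PP=0$ which does not flock.
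\end{theorem}

\begin{proof}
Fix $R>0$ and set $I_R(t):=\iint_{|\by-\by'|<R}|\by-\by'|^{2p}\dd\mu_t\dd\mu_t'$. Since $k$ is non-increasing, \eqref{eq:hardy} gives
\[
\int_0^\infty k\big(R(1+t)\big)I_R(t)\dd t<\infty .
\]
By \eqref{eq:heavy}, $\liminf_{t\to\infty}I_R(t)=0$. The integrand of $I_R$ is non-negative and lower semicontinuous, and therefore
\[
\iint_{|\by-\by'|<R}|\by-\by'|^{2p}\dd\mu\dd\mu'=0\qquad\text{for every }R .
\]
Thus $\mu$ is a Dirac mass, located at its mean $0$. Now \eqref{eq:limE} gives $\delE\to0$, and \eqref{eq:spread} gives $\sigma=o(t)$.

The converse is the classical example of two agents. Place two masses $\frac12$ on a line, at positions $\pm r/2$ with velocities $\pm v/2$, where
\begin{equation}\label{eq:two}
\dot r=v,\qquad\dot v=-k(r)v^{2p-1},\qquad\delE=v^2/8 .
\end{equation}
Take $v(0)=1$ and $r(0)$ so large that $\int_{r(0)}^\infty k<2^{1-2p}$. As long as $v\geq\frac12$ we have $|\mathrm dv/\mathrm dr|\leq2^{2p-2}k(r)$. Hence $v>\frac12$ for all time.
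\end{proof}

\begin{remark}[{\bf Closed pressure laws}]
The proof did not use the dissipation $\Dis_e$ of the internal energy. It therefore applies to pressures that need not be entropic. For instance, (P) holds for the isentropic law $\PP=\rho^\gamma\mathbb I$, $U=\frac1{\gamma-1}\int\rho^\gamma$, with any $\gamma>1$. Thus, under (K) and \eqref{eq:heavy}, all dissipative solutions of the isentropic Euler alignment system on $\R^d$ flock, with no restriction on the size of the data or on vacuum.
\end{remark}

\section{Decay of energy fluctuations}\label{sec:rates}
We now drop (K) and (P), and assume only a lower bound of order $\beta$,
\begin{equation}\label{eq:beta}
\phi(\bx,\bx')\geq C_k(1+|\bx-\bx'|)^{-\beta},\qquad0\leq\beta\leq1 .
\end{equation}
The following heuristic locates the threshold. A mass $\eps$ moving at speed $\eps^{-1/2}$ carries energy of order one. For $\phi\approx r^{-\beta}$ it loses this energy at the rate $\eps^{1-p+\beta/2}t^{-\beta}$, which vanishes with $\eps$ exactly when $\beta>2(p-1)$.

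\subsection{The range $\beta\leq2(p-1)$}
Consider an entropic solution. Set $r:=|\bx-\bx'|$ and $Q:=|\bu-\bu'|^2+2e+2e'$. Then $\iint Q\rho\rho'=4\delE$ and $\Dis+\Dis_e\geq\frac12 3^{1-p}\iint\phi\,Q^p\rho\rho'$. For $p>1$, H\"older's inequality gives
\[
(4\delE)^p\leq\iint\frac{Q^p\rho\rho'}{(1+r)^\beta}\ \Big(\iint(1+r)^{\frac\beta{p-1}}\rho\rho'\Big)^{p-1}\leq(1+\sigma)^\beta\iint\frac{Q^p\rho\rho'}{(1+r)^\beta}.
\]
The last step uses $\frac\beta{p-1}\leq2$. For $p=1$ we have $\beta=0$, and the resulting inequality is trivial. Let $S(t):=1+\sigma(0)+2\int_0^t\sqrt{\delE}\dd s$, so that $1+\sigma\leq S$ by \eqref{eq:spread}. We obtain, for a.e.\ $t$,
\begin{equation}\label{eq:pair}
\ddt\delE\leq-c\,S^{-\beta}(\delE)^p,\qquad\ddt S=2\sqrt{\delE}.
\end{equation}
This is the pair of inequalities that governs the velocity and spatial diameters in the pressure-less case \cite{HL2009,HHK2010,BT2024}. Second moments were used in a similar way for the kinetic Cucker-Smale equation in \cite{Mar2026}.

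We may assume that $\delE>0$. Since $\delE$ is non-increasing, its jumps and its singular part have the favorable sign, and we may integrate \eqref{eq:pair}. Using also that $S\geq1$ is increasing, we find
\begin{equation}\label{eq:two-bounds}
\int_{S(0)}^{S(t)}\frac{\mathrm dr}{r^\beta}\leq C\int_{\delE(t)}^{\delE(0)}z^{\frac12-p}\dd z,\qquad\text{and}\qquad\delE(t)\leq C\Big(\frac{S^\beta(t)}{1+t}\Big)^{\frac1{p-1}}\quad\text{if }p>1 .
\end{equation}
We distinguish three cases.

If $p<\frac32$, then $\beta<1$ and the first bound shows that $S$ is bounded. The decay of $\delE$ then follows from \eqref{eq:pair}. Moreover, $\sqrt{\delE}$ is integrable, and the particle paths give $W_2(\rho(t_1),\rho(t_2))\leq\int_{t_1}^{t_2}\sqrt{2\delE}\dd t$ for the Wasserstein distance $W_2$.

If $p\geq\frac32$ and $\beta<1$, the second bound gives $\dot S\leq CS^{\frac\beta{2p-2}}(1+t)^{-\frac1{2p-2}}$. Hence, for $t\geq2$, we have $S\leq Ct^{\frac{2p-3}{2p-2-\beta}}$ when $p>\frac32$, and $S\leq C(\log t)^{\frac1{1-\beta}}$ when $p=\frac32$. We insert these into the second bound.

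If $p\geq\frac32$ and $\beta=1$, we use the second bound at times when $S(t)\leq\sqrt t$, and the first bound at all other times. Altogether we obtain the following.

\begin{theorem}[{\bf Decay rates for $\beta\leq2(p-1)$}]\label{thm:rates}
Consider an entropic solution of \eqref{eq:hydro} in any dimension, with a kernel satisfying \eqref{eq:beta} for some $\beta\leq\min\{1,2(p-1)\}$. Then for $t\geq2$,
\[
\delE(t)\leq C\times\left\{\begin{array}{ll}
e^{-ct},&p=1,\\[3pt]
t^{-\frac1{p-1}},&1<p<\frac32,\\[3pt]
t^{-2}(\log t)^{\frac{2\beta}{1-\beta}},&p=\frac32,\ \beta<1,\\[3pt]
t^{-\frac{2(1-\beta)}{2p-2-\beta}},&p>\frac32,\ \beta<1,\\[3pt]
t^{-c},&p=\frac32,\ \beta=1,\\[3pt]
(\log t)^{-\frac2{2p-3}},&p>\frac32,\ \beta=1 .
\end{array}\right.
\]
The constants $C,c>0$ depend only on $p,\beta,C_k,\sigma(0)$ and $\delE(0)$. If $p<\frac32$, then $\sigma(t)$ is bounded, and $\rho(t)$ converges in $W_2$ in the frame of the center of mass.
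\end{theorem}

\begin{remark}[{\bf Optimality}]
The two-agent solution \eqref{eq:two} with $k=(1+r)^{-\beta}$ satisfies \eqref{eq:pair} with equality, up to constant factors. For $\beta<1$, the rates above are the squares of the optimal pressure-less rates for the velocity, found by Black and Tan \cite{BT2024}, whose exponent $p$ is our $2p$. They suggested that their rates carry over to general pressures. Theorem \ref{thm:rates} confirms this for $\beta\leq2(p-1)$. The next theorem shows that further assumptions are needed in the remaining range.
\end{remark}

\subsection{The range $\beta>2(p-1)$}
This range contains the Cucker-Smale case $p=1$ for all $0<\beta\leq1$. Without pressure, compactly supported crowds flock exponentially fast in that case. With entropic pressure, neither conclusion of theorem \ref{thm:main} can be quantified.

\begin{theorem}[{\bf Arbitrarily slow flocking}]\label{thm:slow}
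Let $d=1$, $p\geq1$, $2(p-1)<\beta\leq1$, and $\phi=(1+|x-x'|^2)^{-\beta/2}$. Let $\omega(t)>0$ be any function that tends to zero as $t\to\infty$. Then there is a global strong entropic solution with the initial data
\[
\rho_0=1,\qquad u_0=0,\qquad\PP_0=x(1-x)\qquad\text{on }\Sp(0)=[0,1],
\]
such that, along a sequence $t_n\to\infty$,
\[
\delE(t_n)\geq\omega(t_n),\qquad\sigma^2(t_n)\geq t_n^2\,\omega(t_n).
\]
At each time, its support is a compact interval on which $\rho>0$ and $\PP\geq0$.
\end{theorem}

The proof is given in appendix \ref{sec:slow}. A rate does survive in a weaker norm, after averaging in time.

\begin{proposition}[{\bf Alignment in the mean}]\label{prop:mean}
Consider a dissipative solution with a kernel satisfying \eqref{eq:beta}, $2(p-1)<\beta\leq1$, and set $\nu:=2p-\beta\in[1,2)$. Then
\[
\frac1T\int_0^T\|\bu-\ubar\|_{L^\nu(\rho)}^{2p}\dd t=o\Big(T^{-\frac{2p(1-\beta)}{2p-\beta}}\Big)\qquad\text{as }T\to\infty.
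\]
\end{proposition}

\begin{proof}
Let $v(t):=\|\bu-\bu'\|_{L^\nu(\rho\rho')}$, so that $\|\bu-\ubar\|_{L^\nu(\rho)}\leq v\leq2\sqrt{\delE}$. Let $N(t):=1+\sigma(0)+\int_0^tv\dd s$. Along the paths, $\|1+r\|_{L^\nu(\rho\rho')}\leq N$. H\"older's inequality with exponents $\frac{2p}\nu$ and $\frac{2p}\beta$ gives $v^{2p}\leq C\Dis N^\beta$. Thus $\ddt N^{\nu/2p}\leq C\Dis^{1/2p}$, and since $\Dis\in L^1$ we get $N^\nu\leq C(1+t)^{2p-1}$. It follows that $v^{2p}\leq C\Dis(1+t)^a$ with $a=\beta(2p-1)/\nu>0$. By dominated convergence, $\int_0^Tv^{2p}\dd t=o(T^a)$. Finally, $1-a=2p(1-\beta)/\nu$.
\end{proof}

\begin{remark}[{\bf What remains open}]
The definition of entropic pressure in \cite{Tad2023} admits indefinite tensors with non-negative trace, and the kernels there are bounded only from below. Theorem \ref{thm:rates}, proposition \ref{prop:mean} and proposition \ref{prop:vacuum} below hold in this generality. We have not settled whether $\delE\to0$ for entropic solutions when $2(p-1)<\beta\leq1$ and either (P) or the upper bound in (K) is dropped.
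\end{remark}

\section{Flocking away from vacuum}\label{sec:vacuum}
We close with the setting of \cite[\S6]{Tad2023}, where $\rho\geq\rho_->0$ on $\Sp(t)$. The regularity of the support enters there through the inequality \cite[(6.8)]{Tad2023},
\begin{equation}\label{eq:morrey}
|f(\bx)-f(\bx')|\leq C_s\|f\|_{\dot W^{s,2p}(\Sp(t))}|\bx-\bx'|^{s-\frac d{2p}},\qquad\bx,\bx'\in\Sp(t),\quad\frac d{2p}<s<1,
\end{equation}
which is used with a constant independent of time. A uniform bound on $D(t)$ was obtained in \cite[Lemma 6.2]{Tad2023} for $1<p<\frac32$ and $\beta<(\frac32-p)d$. It was left open for other $p$, and for $d\geq3$. In fact the bound follows from the conservation of mass. The underlying link between embeddings such as \eqref{eq:morrey} and lower bounds on volume is well known, e.g., \cite{Zho2015}.

\begin{proposition}[{\bf Uniform dispersion bound}]\label{prop:vacuum}
Consider a strong entropic solution with $\rho\geq\rho_->0$ on $\Sp(t)$. Let $\phi\geq k(|\bx-\bx'|)$, where $k$ is any positive non-increasing function. Assume that one of the following holds uniformly in time:
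\begin{itemize}
\item[(a)] the inequality \eqref{eq:morrey} is valid for all smooth $f$;
\item[(b)] $\Sp(t)$ is connected, and either $d=1$ or $|\Sp(t)\cap B_1(\bx)|\geq c_0>0$ for all $\bx\in\Sp(t)$, as is the case under a uniform cone condition.
\end{itemize}
Then $D(t)\leq D_+<\infty$. Consequently $\delE(t)\leq Ce^{-ct}$ if $p=1$, and $\delE(t)\leq C(1+t)^{-\frac1{p-1}}$ if $p>1$.
\end{proposition}

\begin{proof}
Since the mass is one, $|\Sp(t)|\leq1/\rho_-$. In case (a), choose $\bx,\bx'$ at distance $D=D(t)$, and let $f$ be the coordinate in the direction of $\bx-\bx'$. Then
\[
\|f\|_{\dot W^{s,2p}(\Sp)}^{2p}\leq\iint_{\Sp\times\Sp}|\mathbf z-\mathbf z'|^{2p(1-s)-d}\dd\mathbf z\dd\mathbf z'\leq C|\Sp|D^{2p(1-s)} .
\]
Now \eqref{eq:morrey} reads $D\leq C|\Sp|^{\frac1{2p}}D^{1-\frac d{2p}}$, that is, $D^d\leq C/\rho_-$.

In case (b), $D=|\Sp|$ if $d=1$. Otherwise, by connectedness, $\Sp$ contains points at distances $0,2,\dots,2\lfloor D/2\rfloor$ from an endpoint of a diameter. The open unit balls around them are disjoint, and each carries mass at least $c_0\rho_-$. Hence $D\leq2/(c_0\rho_-)$.

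In both cases $\phi\geq k(D_+)$ on $\Sp\times\Sp$, so \eqref{eq:pair} holds with $\beta=0$.
\end{proof}

The same proof applies when $\phi$ in \eqref{eq:entropic} is replaced by $D(t)^{-(d+2sp)}$, as in \cite[(6.4)]{Tad2023}, since this weight is now bounded below.

\appendix
\section{Construction of slowly flocking solutions}\label{sec:slow}
We prove theorem \ref{thm:slow}. The idea is to spend, again and again, a part of the remaining internal energy on launching a very small mass from the left edge of the crowd. Note that the assumptions imply $p<\frac32$. We write $\phi(z)=(1+z^2)^{-\beta/2}$, so that $\phi\leq1$ and $|\phi'|\leq1$. In this appendix, primes on $\phi,G,g,h$ denote derivatives.

\subsection{Lagrangian description}
We use the mass coordinate $m\in[0,1]$ and prescribe the pressure as a function $P(t,m)$. Fix a smooth $h\geq0$ supported in $[1,2]$ with $\int h=1$, and set $\bar h:=\int sh(s)\dd s\in[1,2]$. Let $g(m):=m(1-m)$. For $0<\eps<\frac12$, let $g_\eps$ solve $-g_\eps''=\eps^{-2}h(m/\eps)$ with $g_\eps(0)=g_\eps(1)=0$. Then
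\begin{equation}\label{eq:geps}
0\leq g_\eps\leq2,\qquad g_\eps'=\eps^{-1}-\bar h\ \text{ on }[0,\eps],\qquad g_\eps'=-\bar h\ \text{ on }[2\eps,1].
\end{equation}
Our pressure has the form
\begin{equation}\label{eq:P}
P(t,m)=c(t)g(m)+\sum_{n\geq1}\eta_n\,h\Big(\frac{t-t_n}{\tau_n}\Big)g_{\eps_n}(m),\qquad c(t)=e^{-\int_0^t\lambda},\quad\eps_n=\tau_n^2 .
\end{equation}
Here $\lambda$ is smooth, positive and non-decreasing, $\eta_n>0$, $t_1=0$, and $t_{n+1}\geq t_n+1$. Thus $P$ is smooth and non-negative, it vanishes at $m=0,1$, and $P_{mm}\leq-2c<0$. The positions $X(t,m)$ and velocities $V(t,m)$ solve
\begin{equation}\label{eq:lag}
X_t=V,\qquad V_t=-P_m+a,\qquad a:=\int_0^1\phi(X-X')G(V'-V)\dd m',
\end{equation}
with $X(0,m)=m$ and $V(0,m)=0$.

This is a locally Lipschitz ODE in $C[0,1]\times C[0,1]$. Its solution is global, because $a\leq0$ at a maximum of $V$ and $a\geq0$ at a minimum. Also $\int_0^1V\dd m=0$. Once the solution is known, $a$ is a $C^1$ function of the particle's own position and velocity. By differentiable dependence on parameters, $X$ and $V$ are $C^1$ in $m$, and
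\begin{equation}\label{eq:Vm}
V_{mt}=-P_{mm}+a_1X_m-a_2V_m,
\end{equation}
where $a_1:=\int\phi'(X-X')G(V'-V)\dd m'$ and $a_2:=\int\phi(X-X')G'(V'-V)\dd m'\geq0$.

Whenever $X$ and $V$ are non-decreasing in $m$, we have $0\leq a_1\leq(\osc V)^{2p-1}$. Since $V_{mt}>0$ at $t=0$, we have $V_m>0$ for small $t>0$. At a first later zero of $V_m$, \eqref{eq:Vm} would give $V_{mt}\geq2c>0$, which is impossible. Therefore
\begin{equation}\label{eq:mono}
V_m\geq0,\qquad X_m\geq1,\qquad X_{mtt}\leq-P_{mm}+(\osc V)^{2p-1}X_m .
\end{equation}
It follows that $\rho=1/X_m$, $u=V$, $\PP=P$, evaluated at $x=X(t,m)$, solve \eqref{eq:hydro} on the interval $\Sp(t)=X(t,[0,1])$. The density is continuous and positive there, and $u,\PP$ are $C^1$.

\medskip\noindent{\bf The entropic inequality}. Since $2e=PX_m$, dividing \eqref{eq:entropic} by $\rho$ turns it into $F+q_m\leq0$, where
\[
F:=\tfrac12P_tX_m+\tfrac32PV_m+\tfrac12\int_0^1\phi(X-X')\big((2e)^p+(2e')^p\big)\dd m'.
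\]
Since $\phi\leq1$,
\[
\int_0^1F\dd m\leq J(t):=\int_0^1\Big(\tfrac12P_tX_m+\tfrac32PV_m+(PX_m)^p\Big)\dd m .
\]
It suffices to arrange that $J(t)<0$ for all $t$. Indeed, $F$ and $J$ are continuous, so there is then a smooth $\widetilde F$ with $|\widetilde F-F|\leq|J|/2$. Define $q$ by $q_m=\int_0^1\widetilde F\dd m-\widetilde F$ and $q(t,0)=0$. Then $q(t,1)=0$, $F+q_m\leq0$, and $q$ is $C^1$ in $(t,x)$.

Outside the launch intervals $[t_n+\tau_n,t_n+2\tau_n]$ we have $P=cg$. Since $c\leq1$, $g\leq\frac14$ and $\int gX_m\geq\frac16$, there
\begin{equation}\label{eq:coast}
J\leq c\Big(N-\frac\lambda{12}\Big),\qquad N(t):=\osc V+\int_0^1X_m^p\dd m .
\end{equation}

\subsection{One launch}
Suppose that $P$ has been defined up to time $t_n$, with $J<0$ and $\lambda(t_n)>12N(t_n)$. For $n=1$ we take $\lambda(0)=13$. We shift time so that $t_n=0$, drop the index $n$, and write $\lambda_0=\lambda(0)$, $c_0=c(0)$.

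We shall choose, in this order, an amplitude $\eta\leq\frac1{24}$, a duration $T\geq1$, a small $\tau$, and a large $\lambda_1$. We then let $\lambda$ be smooth and non-decreasing on $[0,T]$, with
\[
\lambda=\lambda_0\ \text{ near }0,\qquad\lambda=1/\tau\ \text{ on }[\tau,2\tau],\qquad\lambda=\lambda_1\ \text{ on }[3\tau,T].
\]
Below, $C$ depends only on $p$, $h$ and the state at the start of the stage, while $C_T$ may also depend on $\beta$, $\eta$ and $T$. Our bounds on $X$ and $V$ use only $0<c\leq1$, so they do not depend on $\lambda_1$.

\medskip\noindent{\bf Upper bounds}. We have $\osc V=V(t,1)-V(t,0)$ and $a(t,1)\leq0\leq a(t,0)$. Hence $\ddt\osc V\leq2+\eta\eps^{-1}h(t/\tau)$, and
\begin{equation}\label{eq:osc}
\osc V\leq C+2t+\eta/\tau,\qquad0\leq t\leq T .
\end{equation}
On $[0,3\tau]$ this gives $\osc X\leq C$. Integrating the last inequality of \eqref{eq:mono} twice, and using that $X_m$ increases in time, we find on the same interval
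\[
X_m\leq C+C\eps^{-1}h(m/\eps)+C\tau^{3-2p}X_m .
\]
Since $p<\frac32$, the last term can be absorbed for small $\tau$. Thus $\int X_m^p\leq C\eps^{1-p}$, and
\begin{equation}\label{eq:N}
N\leq\eta/\tau+C\tau^{2-2p},\qquad0\leq t\leq3\tau .
\end{equation}
Observe that $\tau^{2-2p}=o(1/\tau)$.

\medskip\noindent{\bf The sign of $J$}. On $[0,\tau]$ the launch has not started. There $\osc V\leq\osc V(0)+2\tau$, and $V_m\leq C$ by \eqref{eq:mono}. Hence $N\leq N(0)+C\tau<\lambda_0/12$ for small $\tau$, and $J<0$ by \eqref{eq:coast}.

On $[\tau,2\tau]$ we have $c\geq c_0e^{-2}$ and $P\leq C$, and $\int g_\eps X_m\leq2\osc X\leq C$. By \eqref{eq:N},
\[
J\leq-\frac{c_0e^{-2}}{12\tau}+\frac{C\eta}\tau+C\tau^{2-2p}.
\]
We now fix $\eta\leq\frac1{24}$ with $C\eta\leq c_0e^{-2}/24$. This choice is independent of $T$ and $\tau$, and it gives $J<0$ for small $\tau$.

On $[2\tau,3\tau]$ we have $\lambda\geq1/\tau>12N$ for small $\tau$, by \eqref{eq:N}. On $[3\tau,T]$, \eqref{eq:osc}, \eqref{eq:mono} and Gronwall's inequality bound $N$ independently of $\lambda_1$. Once $T$ and $\tau$ are fixed, we take $\lambda_1\geq1/\tau$ so large that $\lambda_1>12N$ there. Thus $J<0$ on $[0,T]$, and the induction hypothesis holds again at time $T$.

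\medskip\noindent{\bf The launched mass keeps its energy}. We claim that for every $T$, if $\tau$ is small enough, then
\begin{equation}\label{eq:claim}
V(t,\eps)\leq-\frac\eta{2\tau},\qquad2\tau\leq t\leq T .
\end{equation}
By \eqref{eq:osc}, $(\osc V)^{2p-1}\leq C_T\tau^{1-2p}$ on $[0,T]$.

Consider first the particle $m=2\eps$. By \eqref{eq:geps}, $-P_m\geq-1$ there. Only the labels $m'<2\eps$ pull it to the left, so $a\geq-C_T\eps\tau^{1-2p}\geq-C_T$. Hence $V(t,2\eps)\geq-C_T$.

Consider next the particle $m=\eps$, and set $\ell(t):=X(t,2\eps)-X(t,\eps)\geq0$. The labels $m'<\eps$ pull it to the left, and the labels $m'>2\eps$ are at distance at least $\ell$. Therefore $a\leq C_T\tau^{1-2p}\big(\eps+\phi(\ell)\big)$. Also, $-P_m\leq1-\eta(\eps^{-1}-2)h(t/\tau)$ at $m=\eps$. Integration gives, for $2\tau\leq t\leq T$,
\begin{equation}\label{eq:drag}
V(t,\eps)\leq-\frac\eta\tau+C_T\tau^{2-2p}+C_T\tau^{1-2p}\int_{2\tau}^t\phi(\ell(s))\dd s .
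\end{equation}
In particular, \eqref{eq:claim} holds strictly at $t=2\tau$. As long as it continues to hold, $\dot\ell\geq\frac\eta{2\tau}-C_T\geq\frac\eta{4\tau}$, and so
\[
\int_{2\tau}^t\phi(\ell(s))\dd s\leq\int_0^T\phi\Big(\frac{\eta s}{4\tau}\Big)\dd s\leq C_T\tau^\beta\log\frac1\tau .
\]
The last term of \eqref{eq:drag} is then at most $C_T\tau^{-1}\tau^{\beta-2(p-1)}\log\frac1\tau$. This is $o(1/\tau)$, \emph{because} $\beta>2(p-1)$. Thus $V(t,\eps)\leq-\frac{3\eta}{4\tau}$ for small $\tau$, and \eqref{eq:claim} follows by continuity.

\subsection{Conclusion}
By monotonicity, \eqref{eq:claim} holds for all labels $m\leq\eps$. For small $\tau$, these particles lie at distance at least $\eta T/(4\tau)$ from the center of mass at time $T$. Since $\eps=\tau^2$,
\[
\delE(T)\geq\frac\eps2\Big(\frac\eta{2\tau}\Big)^2=\frac{\eta^2}8,\qquad\sigma^2(T)\geq2\eps\Big(\frac{\eta T}{4\tau}\Big)^2=\frac{\eta^2T^2}8 .
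\]
Recall that $\eta$ was fixed before $T$. Returning to the original time, we choose $T\geq\max\{1,t_n\}$ so large that $\omega(t_n+T)\leq\eta^2/32$, and set $t_{n+1}:=t_n+T\leq2T$. Then $\delE(t_{n+1})\geq\omega(t_{n+1})$ and $\sigma^2(t_{n+1})\geq t_{n+1}^2\omega(t_{n+1})$. Since $t_n\to\infty$, the induction defines a global solution, and the sequence $(t_n)_{n\geq2}$ has the required properties. \qed

\end{document}
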